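\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{ques}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\K}{\overline{K}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\DeclareMathOperator{\ac}{\overline{ac}}

\title{A short proof that Denef-Pas quantifier elimination implies henselianity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Yin, a valued field of characteristic $(0,0)$ whose
value group is a $\Z$-group must be henselian if it eliminates field
quantifiers in the Denef-Pas language. We give a short direct proof,
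based on Newton's iteration and the Cayley-Hamilton Theorem. It needs
no hypothesis on the characteristic or on the value group. The same
argument yields Yin's converse theorems for the Macintyre language,
also under fewer hypotheses.
\end{abstract}

\maketitle

\section{Introduction}

Quantifier elimination (QE) for a field is usually derived from axioms
which provide roots of polynomials. For valued fields the relevant
axiom is Hensel's Lemma, and a basic instance
is~\cite[Theorem~4.1]{Pas}:

\begin{thm}[Pas]\label{pas}
A henselian valued field of characteristic $(0,0)$ with an angular
component map admits QE in the field sort of the basic Denef-Pas
language.
\end{thm}

Macintyre, McKenna and van den Dries~\cite{MMV} showed that
implications of this kind can often be reversed. A converse of Pas's
Theorem is the main result, Theorem~5.1, of~\cite{Yin07}; see also the
journal article~\cite{Yin09}.

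\begin{thm}[Yin]\label{yin}
Let $S$ be a valued field of characteristic $(0,0)$ with an angular
component map, whose value group is a $\Z$-group. If the theory of $S$
in $\LL_{RRP}$ admits QE in the field sort, then $S$ is henselian.
\end{thm}

Yin's proof, the only one we know of, runs as follows. Formulas
without field quantifiers are put in a normal form, whose constituents
other than equations are shown, case by case, to define open sets.
Next, QE for Presburger arithmetic and the Omitting Types Theorem
produce an elementarily equivalent valued field of rank~1. That field
is dense in its henselization, so the approximation technique
of~\cite{MMV} can be invoked.

In Section~\ref{section:dp} we shall argue directly in the given
field. Normal forms, Presburger arithmetic, omitting types and
henselizations all disappear, and the part of~\cite{MMV} that we need
is proved in full. The hypotheses on the characteristic and on the
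value group disappear with them.

The algebraic ingredients are not new. The use of Tschirnhaus
transformations to make a rootless polynomial generic, followed by a
perturbation that creates a root, goes back to~\cite{MMV}.
Lemma~\ref{prime} is a version of results of
Kuhlmann~\cite[Section~5]{Ku}, which develop Ribenboim's distinguished
pseudo-Cauchy sequences. The argument closest to ours is the proof by
Jahnke, Simon and Walsberg~\cite[Section~4]{JSW} that dp-minimal
valued fields are henselian, which follows Macpherson, Marker and
Steinhorn~\cite[5.4 and 5.12]{MMS} and Guingona~\cite{Gu}. It combines
the technique of~\cite{MMV} with the coarsening determined by the
approximations to a missing root. There dp-minimality is transferred
to the residue field of that coarsening by means of the Shelah
expansion, and the work is done in the henselization of this residue
field. Our observation is that, for QE, no hypothesis has to be
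transferred to any other structure. A formula without field
quantifiers is constant on balls whose radii are given by one
primitive polynomial over $\Z$, and such a polynomial stays nonzero
modulo every prime ideal.

Section~\ref{section:mac}, which is not needed for Theorem~\ref{yin},
applies the same proof to the Macintyre language.
Section~\ref{section:natural} records the resulting characterization
of henselianity.

\section{Preliminaries}\label{section:prelim}

Throughout, $(K,v)$ is a valued field, of any characteristic, with
valuation ring $\OO$, maximal ideal $\MM$, residue field $\K$ and
value group $\Gamma$. It is \emph{henselian} if, whenever
$f\in\OO[T]$ is monic and $a\in\OO$ satisfies $f(a)\in\MM$ and
$f'(a)\notin\MM$, there is a root of $f$ in $a+\MM$. For the usual
equivalent forms see~\cite[Theorem~4.1.3]{EP}.

We write $X=(X_0,\dots,X_{n-1})$. A polynomial in $\Z[X]$ is
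\emph{primitive} if the greatest common divisor of its coefficients
is~1. We identify a monic polynomial
$h=T^n+b_{n-1}T^{n-1}+\dots+b_0$ with the tuple $(b_0,\dots,b_{n-1})$,
so that $F(h)$ makes sense for any polynomial $F(X)$.

\begin{defn}
An \emph{angular component map} is a multiplicative map
$\ac\colon K\to\K$ that sends $0$ to $0$ and agrees with the residue
map on $\OO^\times$.
\end{defn}

The \emph{basic Denef-Pas language} has sorts for $K$, $\K$ and
$\Gamma\cup\{\infty\}$. It consists of the ring language on each of
the first two, the language of ordered groups with $\infty$ on the
third, and the maps $v$ and $\ac$. By a \emph{Denef-Pas style
language} we mean any expansion of it by symbols that do not involve
the $K$-sort. Adding the Presburger symbols to the $\Gamma$-sort gives
the language $\LL_{RRP}$ of Theorem~\ref{yin}.

\begin{defn}
As in~\cite{Yin07}, formulas with no quantifier over the $K$-sort are
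called \emph{simple}. A structure \emph{admits QE in the $K$-sort} if
every formula is equivalent in it to a simple one.
\end{defn}

We shall apply QE only to the formulas
\[
\rho_n(X):\qquad \exists T\;(T^n+X_{n-1}T^{n-1}+\dots+X_0=0).
\]

\section{Converse QE for Denef-Pas style languages}\label{section:dp}

In this section $S$ is the valued field $(K,v)$ with an angular
component map, viewed as a structure of a Denef-Pas style language.
Theorem~\ref{yin} is a special case of the following.

\begin{thm}\label{main}
If $S$ admits QE in the $K$-sort, then $v$ is henselian.
\end{thm}

The proof has three steps. The first says how far a tuple can be moved
without changing the truth value of a simple formula. The other two
are pure algebra: if $v$ is not henselian, then a move of that size
can change the truth value of some $\rho_n$.

\subsection{Step 1: A radius for a simple formula}

\begin{lem}\label{radius}
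Let $\varphi(X)$ be a simple formula, where $X$ is a tuple of $K$-sort
variables. There is a primitive $F\in\Z[X]$ such that, for all
$b,c\in\OO^n$,
\begin{equation}\label{eq:radius}
\min_i v(c_i-b_i)>vF(b)\quad\Longrightarrow\quad
\bigl(\varphi(b)\leftrightarrow\varphi(c)\bigr).
\end{equation}
\end{lem}

\begin{proof}
Every $K$-sort term in $\varphi$ is a polynomial in $\Z[X]$, and an
equation $G=H$ between such terms can be rewritten as
$v(G-H)=\infty$. So there are $G_1,\dots,G_r\in\Z[X]$ such that the
truth value of $\varphi(b)$ depends only on the elements $vG_j(b)$ and
$\ac G_j(b)$. Write $G_j=m_jF_j$ with $m_j\in\Z$ and $F_j$ primitive.
By Gauss's Lemma $F=F_1\cdots F_r$ is primitive.

If $b,c$ satisfy the hypothesis of~\eqref{eq:radius}, then
\[
v(F_j(c)-F_j(b))\geq\min_i v(c_i-b_i)>vF(b)\geq vF_j(b).
\]
Hence $F_j(c)=u_jF_j(b)$, and so $G_j(c)=u_jG_j(b)$, for some
$u_j\in1+\MM$. As $v(u_j)=0$ and $\ac u_j=1$, the lemma follows.
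\end{proof}

\subsection{Step 2: A prime ideal from Newton's iteration}

For Steps 2 and 3 suppose that $v$ is not henselian. Choose a monic
$f\in\OO[T]$ and an $a\in\OO$ such that $f(a)\in\MM$,
$f'(a)\notin\MM$, and $f$ has no root in $B=a+\MM$, with $n=\deg f$ as
small as possible. Clearly $n\geq2$. Consider the ideal
\[
\pp=\bigcap_{x\in B}f(x)\OO\subseteq\MM .
\]
Thus, for $d\in\OO$,
\begin{equation}\label{eq:p}
d\notin\pp\quad\Longleftrightarrow\quad
vf(x)>v(d)\text{ for some }x\in B.
\end{equation}
Let $R=\OO/\pp$, and denote reduction modulo $\pp$ by a tilde.

\begin{lem}\label{prime}
The ideal $\pp$ is prime and different from $\MM$. The polynomial
$\tilde f$ is irreducible and separable over the fraction field $E$ of
$R$.
\end{lem}

\begin{proof}
For $x\in B$ we have $0<vf(x)<\infty$ and $vf'(x)=0$. So
$x^*=x-f(x)/f'(x)$ lies in $B$, and Taylor expansion at $x$ gives
\[
vf(x^*)\geq 2\,vf(x)>vf(x).
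\]
By~\eqref{eq:p} this shows that
\begin{equation}\label{eq:noroot}
f(x)\notin\pp\quad\text{for all }x\in B.
\end{equation}
In particular $\pp\neq\MM$. Given $d_1,d_2\in\OO\setminus\pp$, choose
$x\in B$ with $vf(x)>\max\{v(d_1),v(d_2)\}$. Then
$vf(x^*)>v(d_1d_2)$, so $d_1d_2\notin\pp$. Thus $\pp$ is prime.

The domain $R$ is a valuation ring, hence integrally closed, so the
monic factors of $\tilde f$ in $E[T]$ lie in $R[T]$. If $\tilde f$
were reducible, we would therefore have $f\equiv f_1f_2\pmod{\pp}$
with $f_1,f_2\in\OO[T]$ monic of degree less than $n$. Modulo $\MM$,
the element $a$ is a simple root of $f$, hence of one of the factors,
say $f_1$. By the minimality of $n$, $f_1$ has a root $x\in B$. Then
$f(x)\in\pp$, contrary to~\eqref{eq:noroot}. So $\tilde f$ is
irreducible. Its derivative is nonzero because $f'(a)\notin\pp$, so it
is separable.
\end{proof}

\subsection{Step 3: Creating a root}

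\begin{lem}\label{root}
Let $F\in\OO[X]$ with $\tilde F\neq0$. There are a monic $h\in\OO[T]$
of degree $n$ and an $e\in\OO$ with $v(e)>vF(h)$ such that $h$ has no
root in $K$, while $h-e$ has one.
\end{lem}

\begin{proof}
Let $\alpha_1,\dots,\alpha_n$ be the roots of $\tilde f$ in an
algebraic closure $\Omega$ of $E$; they are distinct by
Lemma~\ref{prime}. For $z=(z_0,\dots,z_{n-1})\in\Omega^n$ put
\[
q_z=\prod_{i=1}^n
\bigl(T-(z_0+z_1\alpha_i+\dots+z_{n-1}\alpha_i^{n-1})\bigr).
\]
By Lagrange interpolation, every monic polynomial of degree $n$ over
$\Omega$ is some $q_z$. So $z_1\tilde F(q_z)$ is a nonzero polynomial
in $z$ with coefficients in $\Omega$. The domain $R$ is not a field,
as $\pp\neq\MM$, so it is infinite. Hence we may fix $z\in R^n$ with
$z_1\tilde F(q_z)\neq0$. Since $z_1\neq0$ and each $\alpha_i$ has
degree $n$ over $E$, no root of $q_z$ lies in $E$.

Lift $\sum_j z_jT^j$ to $g\in\OO[T]$, and let $h\in\OO[T]$ be the
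characteristic polynomial of multiplication by $g$ on the free
$\OO$-module $\OO[T]/(f)$. Then $\tilde h$ is the characteristic
polynomial of multiplication by $\tilde g$ on
$\Omega[T]/(\tilde f)\cong\Omega^n$, that is,
$\tilde h=\prod_i(T-\tilde g(\alpha_i))=q_z$. So $F(h)\notin\pp$. Also
$h$ has no root in $K$, for such a root would lie in $\OO$ and would
reduce to a root of $q_z$ in $E$.

By~\eqref{eq:p} there is an $x\in B$ with $vf(x)>vF(h)$. Put
$e=h(g(x))$, so that $g(x)$ is a root of $h-e$. By the Cayley-Hamilton
Theorem, $f(T)$ divides $h(g(T))$ in $\OO[T]$. Hence
$v(e)\geq vf(x)>vF(h)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose that $v$ is not henselian, and let $n$ and $\pp$ be as in
Step~2. Apply Lemma~\ref{radius} to a simple formula equivalent to
$\rho_n$. The resulting $F$ is primitive, so $\tilde F\neq0$. Take $h$
and $e$ from Lemma~\ref{root}. Then $\rho_n(h)$ is false and
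$\rho_n(h-e)$ is true, although $v(e)>vF(h)$. This
contradicts~\eqref{eq:radius}.
\end{proof}

\section{Converse QE for the Macintyre language}\label{section:mac}

In this section $K$ has characteristic~0. The Macintyre language
$\LL_{Mac}$ is the ring language with a predicate for $\OO$ and, for
each $m>1$, a predicate for the group $P_m$ of nonzero $m$th powers of
$K$. Its variant $\LL_{Mac,D}$ has, in place of $\OO$, the function
$D(x,y)$ whose value is $x/y$ if $y\neq0$ and $v(x)\geq v(y)$, and $0$
otherwise.

Call $(K,v)$ \emph{tight} if $v(\Q^\times)$ is contained in every
nonzero convex subgroup of $\Gamma$. This is automatic in residue
characteristic~0, and it is the notion of~\cite{Yin07} in residue
characteristic $p>0$.

\begin{thm}\label{mac}
Suppose that $(K,v)$ is tight and that $1+m^2\MM\subseteq P_m$ for all
$m>1$. If $K$ admits QE in $\LL_{Mac}$ or in $\LL_{Mac,D}$, then $v$
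is henselian.
\end{thm}

\begin{proof}
Suppose not, and let $n$ and $\pp$ be as in Step~2. By QE, $\rho_n$ is
equivalent to a boolean combination of conditions $vG(X)\leq vH(X)$
and $P_m(G(X))$ with $G,H\in\Z[X]$. Indeed, $G=0$ and $\OO(G)$ are
conditions of the first kind. By induction, a term involving $D$ is
given by quotients of polynomials in finitely many cases, which are
distinguished by conditions of the first kind. The denominators can
then be cleared, since $P_m(G/H)$ is equivalent to $P_m(GH^{m-1})$
where $H\neq0$.

Let $F$ be the product of the primitive parts of the nonzero
polynomials that occur, and let $N$ be the product of the $m^2$ for
the predicates $P_m$ that occur. Let $b,c\in\OO^n$ satisfy
$\min_i v(c_i-b_i)>v(NF(b))$. The computation in Lemma~\ref{radius}
gives $G(c)\in(1+N\MM)G(b)$ for each polynomial $G$ that occurs.
Therefore~\eqref{eq:radius} holds for $\rho_n$, with $NF$ in place of
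$F$.

Pick $d\in\MM\setminus\pp$. By tightness $N$ divides a power of $d$ in
$\OO$, so $N\notin\pp$. Hence Lemma~\ref{root} applies to $NF$, and it
contradicts~\eqref{eq:radius} as before.
\end{proof}

For $t\in K$ let $L_t$ be the relative algebraic closure of $\Q(t)$ in
$K$. Each converse QE theorem of~\cite[Section~3]{Yin07} concerns a
tight field that is at least of \emph{prohenselian degree~1}: for
every nonzero $t\in\MM$, the restriction of $v$ to $L_t$ has a
nontrivial henselian coarsening. By the next lemma, all of them follow
from Theorem~\ref{mac}. Their further hypotheses (prohenselian
degree~2, or the existence of a conservative subgroup) can be dropped.

\begin{lem}
If $(K,v)$ is tight and of prohenselian degree~1, then
$1+m^2\MM\subseteq P_m$ for all $m>1$.
\end{lem}

\begin{proof}
Let $0\neq t\in m^2\MM$. In a henselian field, a polynomial $q$ over
the valuation ring has a root as soon as
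$vq(1)>2\,vq'(1)$~\cite[Theorem~4.1.3]{EP}. This inequality holds for
$q=T^m-(1+t)$, so it is enough to show that $v$ is henselian on $L_t$.

Let $w$ be a nontrivial henselian coarsening of $v$ on $L_t$. We may
assume that it is a proper coarsening. By tightness $w$ is trivial on
$\Q$. As $w$ is nontrivial and $L_t$ has transcendence degree at
most~1, the residue field $k$ of $w$ is algebraic over $\Q$. The
valuation $\bar v$ induced by $v$ on $k$ is nontrivial, so $\K$ has
characteristic $p>0$. On the field $L_p$ of algebraic numbers of $K$
the valuation $v$ has rank~1, so it is henselian there by hypothesis.
Since $w$ is trivial on $L_p\subseteq L_t$, the valued field
$(k,\bar v)$ is an algebraic extension of $(L_p,v)$, and so it is
henselian too. Finally, a composition of two henselian valuations is
henselian~\cite[Corollary~4.1.4]{EP}.
\end{proof}

\section{Naturality of the Denef-Pas language}\label{section:natural}

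Yin~\cite[Section~6]{Yin07} calls a language natural for a property
if, within a given class of structures, that property is equivalent to
QE. Theorems~\ref{pas} and~\ref{main} show that the basic Denef-Pas
language is natural for henselianity in characteristic $(0,0)$,
whatever the value group:

\begin{cor}
A valued field of characteristic $(0,0)$ with an angular component map
is henselian if and only if it admits QE in the $K$-sort of the basic
Denef-Pas language.
\end{cor}

For the Macintyre language our argument still needs the inclusions
$1+m^2\MM\subseteq P_m$, which hold in every henselian field of
characteristic~0. So it does not settle the question of~\cite{MMV},
recalled in~\cite{Yin07}, whether QE in $\LL_{Mac}$ alone implies
henselianity. For tight fields Theorem~\ref{mac} reduces it to the
following.

\begin{ques}
If a tight valued field of characteristic~0 admits QE in $\LL_{Mac}$,
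must $1+m^2\MM\subseteq P_m$ hold for all $m>1$?
\end{ques}

\begin{thebibliography}{9}

\bibitem{EP}
A.~J. Engler and A.~Prestel, \emph{Valued fields}, Springer Monographs
in Mathematics, Springer, Berlin, 2005.

\bibitem{Gu}
V.~Guingona, \emph{On VC-minimal fields and dp-smallness}, Arch. Math.
Logic \textbf{53} (2014), 503--517.

\bibitem{JSW}
F.~Jahnke, P.~Simon, and E.~Walsberg, \emph{Dp-minimal valued fields},
J. Symb. Log. \textbf{82} (2017), 151--165; arXiv:1507.03911.

\bibitem{Ku}
F.-V. Kuhlmann, \emph{Approximation of elements in henselizations},
Manuscripta Math. \textbf{136} (2011), 461--474; arXiv:1003.5674.

\bibitem{MMV}
A.~Macintyre, K.~McKenna, and L.~van den Dries, \emph{Elimination of
quantifiers in algebraic structures}, Adv. Math. \textbf{47} (1983),
74--87.

\bibitem{MMS}
D.~Macpherson, D.~Marker, and C.~Steinhorn, \emph{Weakly o-minimal
structures and real closed fields}, Trans. Amer. Math. Soc.
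\textbf{352} (2000), 5435--5483.

\bibitem{Pas}
J.~Pas, \emph{Uniform $p$-adic cell decomposition and local zeta
functions}, J. Reine Angew. Math. \textbf{399} (1989), 137--172.

\bibitem{Yin07}
Y.~Yin, \emph{On logical characterization of henselianity}, preprint,
2007, arXiv:0705.0395.

\bibitem{Yin09}
Y.~Yin, \emph{Henselianity and the Denef-Pas language}, J. Symb. Log.
\textbf{74} (2009), 655--664.

\end{thebibliography}

\end{document}
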